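# A Short Proof of the Vandermonde Decomposition of Multilevel Toeplitz Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang, Xie and Stoica proved that a positive semidefinite multilevel Toeplitz matrix whose rank is smaller than the size of every level has a unique Vandermonde decomposition. This paper gives a short proof of their theorem. Besides basic linear algebra, it uses only the fundamental theorem of algebra and the Cauchy–Schwarz inequality. A maximal subproduct of certain linear factors yields a Vandermonde vector in the range of the matrix, and subtracting the corresponding rank-one term lowers the rank. The one-dimensional Carathéodory–Fejér theorem is not assumed, and all dimensions are treated at once. The proof also gives a formula for the weights and applies unchanged under a weaker hypothesis.

## I. Introduction

A theorem of Carathéodory and Fejér [1] says that a singular positive semidefinite (PSD) Toeplitz matrix is, in exactly one way, a positive combination of outer products of sampled complex sinusoids. Since the work of Pisarenko [2], this Vandermonde decomposition has been used to read frequencies off a covariance matrix.

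For data sampled on an $n_1\times\dots\times n_d$ grid, the covariance matrix is multilevel Toeplitz (MLT). Yang, Xie and Stoica [3, Theorem 1] showed that the decomposition still exists and is unique if the rank is less than $\min_l n_l$, and they applied this to multidimensional super-resolution. The proofs known to us either start from the one-dimensional theorem or draw on the theory of moment matrices. This suggests the following question:

> Can the multilevel decomposition be obtained directly from the matrix, with no structure theorem as input?

In this paper we show that it can. Read vectors as polynomials in $z_1,\dots,z_d$. The rank condition puts a polynomial in each single variable into the kernel of the matrix. Split these $d$ polynomials into linear factors, and multiply together as many of the factors as possible without entering the kernel. The matrix sends this product to a multiple of a Vandermonde vector. One step of Gaussian elimination removes that vector, and induction on the rank finishes the argument.

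### A. Connections to Prior Art

The proof in [3] is an induction on $d$ starting from the Carathéodory–Fejér theorem. It combines the Gurvits–Barnum decomposition of block Toeplitz matrices [4] with a lemma forcing certain coefficient matrices to be diagonal. That lemma needs a factorization theorem for Hankel matrices [5] and a second induction. Frequencies that share a coordinate are handled as a separate case.

The closest earlier work is the shorter proof of Andersson and Carlsson [6, Theorem 5.1], written for cubic grids. They apply the Carathéodory–Fejér theorem along each axis and extend the resulting representation to all parallel lines. A theorem on tensor products then expands the generating sequence over a grid of frequencies. Finally, they count the nonzero coefficients and prove them positive. We also start from the axes, but take only one kernel vector from each, and need none of the later steps.

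A third route comes from the theory of flat moment matrices [7]–[9]. One writes the matrix as a Gram matrix, realizes the $d$ shifts as unitary operators, deduces from the rank condition that they commute, and diagonalizes them simultaneously. The product constructed below plays the role of one common eigenvector of the shifts. It is obtained without defining those operators, proving that they commute, or using the spectral theorem.

Recently, Qian and Zhang [10] determined sharp rank thresholds for existence in several configurations, building on the algebraic geometry of [11]. For $d=2$ and $n_1,n_2\ge3$, for instance, every rank below $2(n_1+n_2)-6$ suffices. Those results are deeper than the theorem considered here, and we do not reprove them.

The individual devices in our proof are classical:

- The kernel of a PSD moment matrix behaves like an ideal (see, e.g., [7]).
- Factoring an annihilating polynomial is a standard way to produce an eigenvector [12].
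- The subtraction step is Wedderburn's rank reduction [13]. It is used in [3, Remark 1] for invertible Toeplitz matrices, and in [14] to remove product vectors from quantum states.
- The uniqueness argument is the usual computation of quadrature weights by Lagrange interpolation. Uniqueness in several dimensions was studied earlier in [15].

Our contribution is Lemma 2 and its use to reduce the theorem to these elementary steps. To our knowledge, this proof has not appeared before.

### B. Notations

We write $\mathbb T=\mathbb R/\mathbb Z$ and $i=\sqrt{-1}$. The superscripts $T$ and $H$ stand for transposition and conjugate transposition. The $l$th coordinate vector of $\mathbb Z^d$ is $\boldsymbol e_l$, and $z^{\boldsymbol k}=z_1^{k_1}\cdots z_d^{k_d}$.

### C. Organization of This Paper

Section II sets up the notation for MLT matrices and polynomials. Section III proves the theorem and records two by-products of the proof. Section IV concludes.

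## II. Preliminaries

### A. MLT Matrices and Vandermonde Decompositions

Fix positive integers $d$ and $n_1,\dots,n_d$. Let $N=n_1\cdots n_d$, and index the coordinates of $\mathbb C^N$ lexicographically by
$$
K=\{\boldsymbol k\in\mathbb Z^d:\ 0\le k_l<n_l,\ l=1,\dots,d\}.
$$
An $N\times N$ matrix $\boldsymbol T$ is *$d$-level Toeplitz* ($d$LT) if its entries have the form $T_{\boldsymbol k\boldsymbol m}=u_{\boldsymbol m-\boldsymbol k}$. This is the recursive block definition of [3], written entrywise.

For $\boldsymbol f\in\mathbb T^d$, the *Vandermonde vector* $\boldsymbol a(\boldsymbol f)$ has entries $N^{-1/2}e^{i2\pi\boldsymbol k^T\boldsymbol f}$, $\boldsymbol k\in K$. The matrix $\boldsymbol a(\boldsymbol f)\boldsymbol a^H(\boldsymbol f)$ is $d$LT. A *Vandermonde decomposition of order $s$* is an identity
$$
\boldsymbol T=\sum_{j=1}^{s}p_j\,\boldsymbol a(\boldsymbol f_j)\boldsymbol a^H(\boldsymbol f_j)\tag{1}
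$$
with all $p_j>0$ and with distinct $\boldsymbol f_j\in\mathbb T^d$. The ordering of the terms is disregarded.

### B. Vectors as Polynomials

We identify a vector $x\in\mathbb C^N$ with the polynomial $\sum_{\boldsymbol k\in K}x_{\boldsymbol k}z^{\boldsymbol k}$. Thus $\mathbb C^N$ becomes the space $\mathcal P$ of polynomials of degree less than $n_l$ in each $z_l$, and
$$
\boldsymbol a^H(\boldsymbol f)\,x=N^{-1/2}x(\boldsymbol w),\qquad \boldsymbol w=(e^{-i2\pi f_1},\dots,e^{-i2\pi f_d}).\tag{2}
$$
We call $\boldsymbol w$ the *node* of $\boldsymbol f$. Distinct frequencies have distinct nodes.

Given a PSD $d$LT matrix $\boldsymbol T$, put $\langle x,y\rangle=y^H\boldsymbol Tx$. Call $x\in\mathcal P$ *null* if $\boldsymbol Tx=\boldsymbol 0$. Since $\boldsymbol T$ is PSD, this is equivalent to $\langle x,x\rangle=0$. The entries of $\boldsymbol T$ depend only on differences of indices, so for $\boldsymbol k\ge\boldsymbol 0$,
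$$
\langle z^{\boldsymbol k}x,z^{\boldsymbol k}y\rangle=\langle x,y\rangle\quad\text{whenever } x,\ y,\ z^{\boldsymbol k}x,\ z^{\boldsymbol k}y\in\mathcal P.\tag{3}
$$

## III. Vandermonde Decomposition of MLT Matrices

### A. The Theorem and Its Proof

**Theorem 1** (Yang, Xie and Stoica [3]). *Let $d\ge1$, and let $\boldsymbol T$ be a PSD $d$LT matrix of rank $r<\min_l n_l$. Then $\boldsymbol T$ has exactly one Vandermonde decomposition, and its order is $r$.*

*Remark 1.* Uniqueness is asserted among decompositions of all orders, and hence in particular among those of order $r$, as stated in [3]. The case $d=1$ is the Carathéodory–Fejér theorem.

The rank condition is used only once. For each $l$, the $n_l>r$ vectors $\boldsymbol T1,\boldsymbol Tz_l,\dots,\boldsymbol Tz_l^{n_l-1}$ are linearly dependent. Therefore $\boldsymbol T$ has the following property:

> **(A)** For each $l=1,\dots,d$, there is a monic null polynomial $q_l\in\mathcal P$ in the variable $z_l$ alone.

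We first note that null polynomials stay null under multiplication.

**Lemma 1.** *Let $\boldsymbol T$ be a PSD $d$LT matrix and let $q$ be null. Then every polynomial multiple of $q$ that lies in $\mathcal P$ is null.*

*Proof.* Let $yq\in\mathcal P$. Degrees in each variable add under multiplication, so $z^{\boldsymbol k}q\in\mathcal P$ for every monomial $z^{\boldsymbol k}$ occurring in $y$. Each such $z^{\boldsymbol k}q$ is null by (3), and $yq$ is a linear combination of them. ∎

The key step is to find a single Vandermonde vector in the range.

**Lemma 2.** *Let $\boldsymbol T\ne\boldsymbol 0$ be a PSD $d$LT matrix with property (A). Then $\boldsymbol Th=\boldsymbol a(\boldsymbol f)$ for some $h\in\mathcal P$ and $\boldsymbol f\in\mathbb T^d$.*

*Proof.* Split $q_1,\dots,q_d$ into monic linear factors, listed with multiplicity. Every subproduct of this list lies in $\mathcal P$. The empty product $1$ is not null, since otherwise Lemma 1 would give $\boldsymbol T=\boldsymbol 0$. Let $h$ be a non-null subproduct with as many factors as possible.

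Fix $l$. By Lemma 1, $h$ omits at least one factor $z_l-w_l$ of $q_l$. By maximality, the subproduct $(z_l-w_l)h$ is null. In other words, $z_lh$ lies in $\mathcal P$ and differs from $w_lh$ by a null polynomial. Applying (3) twice gives
$$
\langle h,h\rangle=\langle z_lh,z_lh\rangle=|w_l|^2\langle h,h\rangle
$$
and, whenever $\boldsymbol k,\boldsymbol k+\boldsymbol e_l\in K$,
$$
(\boldsymbol Th)_{\boldsymbol k}=\langle h,z^{\boldsymbol k}\rangle=\langle z_lh,z^{\boldsymbol k+\boldsymbol e_l}\rangle=w_l\,(\boldsymbol Th)_{\boldsymbol k+\boldsymbol e_l}.
$$
As $\langle h,h\rangle>0$, the first identity shows that $w_l=e^{-i2\pi f_l}$ for some $f_l\in\mathbb T$. The second, taken for all $l$, then gives $(\boldsymbol Th)_{\boldsymbol k}=e^{i2\pi\boldsymbol k^T\boldsymbol f}(\boldsymbol Th)_{\boldsymbol 0}$. So $\boldsymbol Th$ is a nonzero multiple of $\boldsymbol a(\boldsymbol f)$, and it remains to rescale $h$. ∎

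*Proof of Theorem 1.* We prove the conclusion for every PSD $d$LT matrix $\boldsymbol T$ that has property (A). Let $r$ be its rank.

*Uniqueness.* Let $Z_l$ be the set of roots of $q_l$, and let $G=Z_1\times\dots\times Z_d$. For $\boldsymbol g\in G$, the Lagrange polynomial
$$
L_{\boldsymbol g}=\prod_{l=1}^d\ \prod_{\zeta\in Z_l\setminus\{g_l\}}\frac{z_l-\zeta}{g_l-\zeta}\in\mathcal P
$$
equals $1$ at $\boldsymbol g$ and vanishes on the rest of $G$. By (2), any decomposition (1), with nodes $\boldsymbol w_j$, satisfies
$$
N\langle x,x\rangle=\sum_j p_j\,|x(\boldsymbol w_j)|^2,\qquad x\in\mathcal P.
$$
Taking $x=q_1,\dots,q_d$ shows that every node lies in $G$. Taking $x=L_{\boldsymbol g}$ then gives
$$
N\langle L_{\boldsymbol g},L_{\boldsymbol g}\rangle=
\begin{cases}p_j,&\text{if }\boldsymbol g=\boldsymbol w_j,\\ 0,&\text{if }\boldsymbol g\text{ is not a node.}\end{cases}\tag{4}
$$
Neither $G$ nor the left side of (4) depends on the decomposition, so the nodes and weights are determined.

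*Existence.* We use induction on $r$. For $r=0$, take the empty sum. For $r>0$, take $h$ and $\boldsymbol f$ from Lemma 2. Put $p=1/\langle h,h\rangle>0$ and
$$
\boldsymbol T'=\boldsymbol T-p\,\boldsymbol a(\boldsymbol f)\boldsymbol a^H(\boldsymbol f)=\boldsymbol T-\frac{\boldsymbol Thh^H\boldsymbol T}{h^H\boldsymbol Th}.
$$
The first expression shows that $\boldsymbol T'$ is $d$LT. The second shows that it is PSD, because by the Cauchy–Schwarz inequality
$$
x^H\boldsymbol T'x=\langle x,x\rangle-\frac{|\langle x,h\rangle|^2}{\langle h,h\rangle}\ge0.
$$
It also shows that $\boldsymbol T'$ annihilates both $\ker\boldsymbol T$ and the vector $h\notin\ker\boldsymbol T$. Hence $\boldsymbol T'$ has property (A) and rank less than $r$.

By induction, $\boldsymbol T$ is a sum of at most $r$ terms $p_j\boldsymbol a(\boldsymbol f_j)\boldsymbol a^H(\boldsymbol f_j)$ with $p_j>0$. A matrix of rank $r$ is not a sum of fewer than $r$ rank-one matrices. So there are exactly $r$ terms, and no two of them share a frequency. ∎

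*Remark 2.* The proof never needs the roots of $q_l$ to be simple or to lie on the unit circle. Any polynomials as in (A) will do. Frequencies that agree in some coordinates require no special treatment.

### B. Computing the Decomposition

Now that existence is known, (4) gives the decomposition explicitly. Choose $q_1,\dots,q_d$, find their roots, and evaluate $NL_{\boldsymbol g}^H\boldsymbol TL_{\boldsymbol g}$ for each $\boldsymbol g\in G$. Exactly $r$ of these numbers are nonzero. They are the weights, and the corresponding points of $G$ are the nodes, with their coordinates already paired.

Under the hypothesis of Theorem 1, each $q_l$ can be chosen of degree at most $r$, so that $|G|\le r^d$. This procedure assumes exact arithmetic, and we make no claim about its numerical stability.

### C. Matrices of Higher Rank

Let $\boldsymbol T^{[l]}$ be the $n_l\times n_l$ Toeplitz principal submatrix of $\boldsymbol T$ indexed by $\boldsymbol 0,\boldsymbol e_l,\dots,(n_l-1)\boldsymbol e_l$. The same proof gives the following statement.

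**Theorem 2.** *Let $\boldsymbol T$ be a PSD $d$LT matrix for which $\boldsymbol T^{[1]},\dots,\boldsymbol T^{[d]}$ are all singular. Then $\boldsymbol T$ has exactly one Vandermonde decomposition, and its order is $\operatorname{rank}\boldsymbol T$.*

*Proof.* A nonzero vector in the kernel of $\boldsymbol T^{[l]}$ defines a polynomial $q_l\in\mathcal P$ in $z_l$ alone with $\langle q_l,q_l\rangle=0$. Scaling each $q_l$ to be monic gives (A), which is all that the proof of Theorem 1 used. ∎

*Remark 3.* Theorem 2 allows ranks as large as $\prod_l(n_l-1)$. A Kronecker product of PSD Toeplitz matrices of sizes $n_l$ and ranks $n_l-1$ attains this value. The argument in [6] starts from the same submatrices and appears to adapt to this hypothesis, so we regard Theorem 2 as a by-product rather than a separate contribution.

## IV. Conclusion

The Vandermonde decomposition theorem for MLT matrices was proved in full, for all $d$ and all level sizes, by an elementary argument. Existence follows from one maximal choice of linear factors and one rank-one subtraction, and uniqueness follows from Lagrange interpolation.

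The subtraction step works for any PSD MLT matrix whose range contains a Vandermonde vector. It would be interesting to know whether such a vector can be found by equally simple means up to the sharp rank thresholds of [10].
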